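\documentclass[preprint,pra,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent{\em Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact Mott domains and state diagram of trapped hard-sphere bosons
in quasi-one-dimensional optical lattices of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the large-$N$ state diagram of three-dimensional hard-sphere bosons
in a tube with an optical lattice and a harmonic trap, working directly with
the continuous Hamiltonian. For a given tube, the diagram depends on the atom
number and the trap frequency only through $\nu=N\hbar\omega_z/E_R$. We prove
that exactly flat Mott domains of any integer filling occur at any prescribed
depth $V_0>0$, provided that the diameter $a$ and the length
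$\sigma_\perp^2/a$ are small enough compared with the lattice period. As these
lengths decrease, the boundaries between states converge to explicit
band-structure integrals. On the limiting curves, the depth needed for a single
connected domain of unit filling decreases strictly with $\nu$, vanishes at
$\nu=1$, and then increases strictly. For every fixed tube there is a largest
$\nu$ beyond which no depth produces that single domain.
\end{abstract}

\maketitle

\section{Introduction}

Two strong standing waves of light confine ultracold atoms to narrow tubes. A
third one, of wavelength $\lambda$ and depth $V_0$, modulates each tube along
its axis, where a weak trap of frequency $\omega_z$ also acts. We measure
lengths in units of $\lambda/2$ and energies in units of $E_R/\pi^2$, with
$E_R$ the recoil energy. Writing ${\bf r}=(x,z)$, $x\in\mathbb R^2$, and
$s=V_0/E_R$, the Hamiltonian of $N$ bosons is
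\begin{align}
H&=\sum_{i=1}^N\left(h_i+h_{\perp,i}+\Omega^2z_i^2\right),\qquad
\Omega=\frac{\pi^2\hbar\omega_z}{2E_R},\label{H}\\
h&=-\partial_z^2+\pi^2s\sin^2\pi z-\varepsilon_0,\qquad
h_\perp=-\Delta_x+\sigma^{-4}|x|^2-2\sigma^{-2}.\nonumber
\end{align}
The constant $\varepsilon_0$ puts the bottom of the spectrum of $h$ at zero.
The tube has width $\sigma=\sigma_\perp$, and $h_\perp$ has a normalized
Gaussian ground state $\phi$ of zero energy and a gap $2\sigma^{-2}$. The atoms
are hard spheres of diameter $0<a<1$. Accordingly, $H$ is defined by its
quadratic form on the {\em admissible} wave functions: those that are
symmetric, have finite energy, and vanish when some
$|{\bf r}_i-{\bf r}_k|\le a$.

Carbonell-Coronado, De Soto and Gordillo \cite{source} simulated this system
for $N\le49$ and three trap frequencies. They distinguished profiles with no
Mott domain of unit filling (State I), one central domain (State II), and two
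symmetric domains (State III). The depth needed for State II decreased with
$N$. In their tightest trap it had a minimum, reached when the lattice-free
central density was about one atom per well. They found no scaling variable for
their curves, and their smallest critical depths were more than twice the value
for the homogeneous tube \cite{homog}.

For the Bose-Hubbard (BH) model, state diagrams and the local density
approximation (LDA) have been studied numerically in
Refs.~\cite{batrouni,bergkvist,rigol}. In the continuum, pinning by a shallow
lattice was predicted by bosonization \cite{buchler} and then observed
\cite{haller}. Monte Carlo calculations have since located the Mott phase of
strictly one-dimensional bosons with contact repulsion \cite{boeris,astra,xu}.
The analytical work closest to ours is that of Lazarides and Haque
\cite{lazarides}. They solved impenetrable point bosons at all depths by the
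Bose-Fermi mapping \cite{girardeau}, computed trapped profiles, and treated
finite repulsion to first order.

The proofs of incompressibility for interacting particles that we know of
concern discrete models. These include lattice bosons \cite{alssy,ffu}, the
Hubbard model \cite{grover}, and lattice band insulators with weak, locally
bounded interactions \cite{deroeck,dfp}. The rigorous reductions of a
three-dimensional gas to one dimension give the leading energy and density
\cite{lsy}, or the low spectrum of a finite system \cite{sy}. They do not yield
a Mott domain, because an arbitrarily small error per atom in the energy can
round off a plateau.

To define the domains, let $\rho(\mu)$ be the number of atoms per well in the
infinite untrapped tube at chemical potential $\mu$, as constructed below. Put
\begin{equation}\label{defs}
\mu_n^-=\sup\{\mu:\rho(\mu)<n\},\qquad
\mu_n^+=\inf\{\mu:\rho(\mu)>n\}.
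\end{equation}
The untrapped tube has a Mott phase of filling $n$ if $\mu_n^-<\mu_n^+$. In the
trap we let $N\to\infty$ at fixed
\begin{equation}
\nu=N\hbar\omega_z/E_R=2N\Omega/\pi^2
\end{equation}
and regard the filling as a function of $\xi=\Omega z$. A Mott domain is an
interval of positive length on which the limiting profile equals $n$ exactly.

In this work we derive the state diagram of Eq.~(\ref{H}) in that limit. The
main result is Theorem~\ref{main}. It establishes Mott domains at any given
depth, and locates their boundaries, when
\begin{equation}
\delta=a+\sigma^2/a
\end{equation}
is small but nonzero. Note that $\delta\ge2\sigma$, and that we impose no
condition on $a/\sigma$.

We use the following facts about $h$. Its spectrum is absolutely continuous.
Let $\varepsilon(q)$, $q\ge0$, be its dispersion at quasimomentum $\pi q$ in
the extended zone scheme, and let $\varepsilon_n^\pm=\varepsilon(n\pm0)$. For
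$s>0$ every gap is open, $\varepsilon_n^-<\varepsilon_n^+$ (Ince's theorem
\cite{magnus}). Each band then has an orthonormal basis formed by the integer
translates of an exponentially decaying Wannier function \cite{kohn}. Ideal
fermions have the continuous equation of state
$\rho^0(\mu)=|\{q\ge0:\varepsilon(q)<\mu\}|$.

\section{Method}

We first bound the local density and energy. We then show that an exact plateau
follows from an approximate local property of certain ground states. Finally,
we verify that property for small $\delta$.

For an interval $R$, let $N_R$ count the atoms with $z_i\in R$. Let $T_R$ be
the quadratic form obtained by summing
$t_i=|\partial_{z_i}\Phi|^2+\bar\Phi h_{\perp,i}\Phi$ over those atoms. Cell
$j$ is the interval $|z-j|<1/2$, and $H_j$ is $T_j$ plus the potential
$\pi^2s\sin^2\pi z-\varepsilon_0$ of the atoms in it. The periodic ground state
of $h$ is also its Neumann ground state in a cell, so $H_j\ge0$.

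On the cells $1,\dots,L$ we consider $K=\sum_i(h_i+h_{\perp,i}-\mu)$ with a
variable number of atoms. Its lowest energy is $E_L^{\rm N}$ with Neumann ends.
It is $E_L^{\rm D}$ with Dirichlet walls placed a distance $a/2$ inside the
ends, which is the default. Ground states are chosen with a definite atom
number. The chemical potential stays in a bounded set, and constants $C$ never
depend on $L$.

The first lemma expresses the effective impenetrability of the spheres.

\begin{lemma}\label{hardy}
Let $\psi$ on $\mathbb R^2\times(0,w)$ have finite energy
$\mathcal E=\|\partial_z\psi\|^2+\av{\psi,h_\perp\psi}$. Suppose that $\psi=0$
for $|{\bf r}|\le a/2$, or that $\psi(x,0)$ is odd in $x$. Then
$\int|\psi|^2(z+\delta)^{-2}\le C\mathcal E$, with an absolute constant.
\end{lemma}

\begin{pf}
If $w<\delta$, extend $\psi$ by repeated even reflection to a length between
$\delta$ and $2\delta$, where the weight is comparable to $\delta^{-2}$. We may
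therefore assume $w\ge\delta$. Write $\psi=\phi(x)\psi_0(z)+\psi_1$, with
$\psi_1$ orthogonal to $\phi$ at each $z$. The transverse gap gives
$\|\psi_1\|^2\le\sigma^2\mathcal E/2$. By Hardy's inequality for
$\psi_0-\psi_0(0)$, it suffices to prove $|\psi_0(0)|^2\le C\delta\mathcal E$.
In the odd case $\psi_0(0)=0$.

In the other case put $u=\psi/\phi$ and $Z=\{|x|<\sigma,\ 0<z<\sigma\}$. Since
$\mathcal E=\int\phi^2|\nabla u|^2$, we have
$\int_Z|\nabla u|^2\le C\sigma^2\mathcal E$. The function $u$ vanishes on a
half ball of radius $a'=\min(a/2,\sigma)$. If $u_Z$ is its mean over $Z$, the
Sobolev inequality $\|u-u_Z\|_{L^6(Z)}\le C\|\nabla u\|_{L^2(Z)}$ gives
$|u_Z|^2\le C\sigma^2\mathcal E/a'\le C\delta\mathcal E$. The means over $Z$ of
$|u-u_Z|^2$ and $|\psi_1/\phi|^2$ are at most $C\sigma\mathcal E$. Hence the
mean of $|\psi_0|^2$ over $(0,\sigma)$ is at most $C\delta\mathcal E$. On that
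interval $|\psi_0(z)-\psi_0(0)|^2\le\sigma\mathcal E$, which completes the
proof.
\end{pf}

Apply the lemma in the coordinate $({\bf r}_i-{\bf r}_k)/\sqrt2$, at fixed
center of mass and with the other atoms fixed. For admissible $\Phi$ and any
interval $R$ this gives
\begin{equation}\label{pair}
\int_{z_i,z_k\in R}\frac{|\Phi|^2}{(|z_i-z_k|+\delta)^2}
\le C\int_{z_i,z_k\in R}(t_i+t_k).
\end{equation}

\begin{lemma}\label{local}
The following bounds hold uniformly in each of two regimes: {\rm(F)} $a,\sigma$
fixed and $s$ arbitrary; {\rm(T)} $s$ bounded and $\delta$ sufficiently small.

{\rm(a)} For each $m>0$, $H_j\ge mN_j-C_m$. In regime {\rm(T)} the required
smallness of $\delta$ depends on $m$.

{\rm(b)} Let $W\ge0$ be a symmetric function of the positions. Suppose that
deleting $k$ atoms from three adjacent cells lowers $W$ by at most $4+2k$. Then
ground states of $K-W$, with either boundary condition, satisfy
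$\av{N_j}\le n_*$ and $\av{H_j}\le C$. The constants $n_*\ge1$ and $C$ do not
depend on $W$.

{\rm(c)} There is a convex function $p(\mu)$ such that
\begin{equation}\label{tl}
E_L^{\rm N}\le-Lp(\mu)\le E_L^{\rm D}\le E_L^{\rm N}+C .
\end{equation}
\end{lemma}

\begin{pf}
(a) In regime (F) use $h\ge0$ and $h_\perp\ge\sigma^{-4}|x|^2-2\sigma^{-2}$.
The last expression exceeds $m$ outside a cylinder that holds a bounded number
of spheres per cell. In regime (T) cut the cell into slabs of width $w$. Summing
Eq.~(\ref{pair}) over pairs shows that $k\ge2$ atoms in a slab have
$T\ge k/[C(w+\delta)^2]$. For small $w$ and $\delta$ this exceeds
$(m+\varepsilon_0)k$. At most $1/w$ atoms are alone in their slab, and
$H_j\ge T_j-\varepsilon_0N_j$.

(b) We use localization in Fock space \cite{lewin}. Let $R$ be a run of cells.
Choose Lipschitz functions with $\chi^2+\tilde\chi^2=1$, such that $\chi=1$
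within distance $a/2$ of $R$ and $\chi=0$ beyond distance $(1+a)/4$. For each
subset $A$ of the atoms form
$\Psi\prod_{i\in A}\chi(z_i)\prod_{i\notin A}\tilde\chi(z_i)$, trace out the
atoms in $A$, and sum over $A$. The result is a normalized mixture of
admissible states, denoted ``out'', with no atom within $a/2$ of $R$.

The localization error is $\av{\sum_i(\chi'^2+\tilde\chi'^2)(z_i)}$. The removed
atoms carry energy at least $\sum_{j\in R}\av{H_j}$, because the energy in every
other cell is nonnegative. Thus
\begin{equation}\label{thin}
\av K_{\rm out}\le\av K-\sum_{j\in R}\av{H_j-\mu N_j}+C\av{N_\partial},
\end{equation}
where $N_\partial$ counts the atoms in ${\rm supp}\,\chi\setminus R$. For a
ground state of $K-W$ and a single cell, the variational principle now gives
$\av{H_j}\le C(1+\av{N_{j-1}+N_j+N_{j+1}})$. At the cell with the largest
$\av{N_j}$, combine this with (a) for $m=3C+1$. This bounds all $\av{N_j}$, and
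then all $\av{H_j}$.

(c) Emptying the end cells of a Neumann ground state by Eq.~(\ref{thin}) gives
$E_L^{\rm D}\le E_L^{\rm N}+C$. Moreover $E_L^{\rm D}$ is subadditive in $L$,
$E_L^{\rm N}$ is superadditive, and both are concave in $\mu$.
\end{pf}

We define $\rho$ as the left derivative of $p$. Both vanish for $\mu\le0$. A
cell can hold any number of spheres at finite energy, so $\rho\to\infty$ as
$\mu\to\infty$. Using a ground state with $N$ atoms as a trial state at
$\mu+t$, Eq.~(\ref{tl}) gives
\begin{equation}\label{sub}
tN/L\le p(\mu+t)-p(\mu)+C/L\qquad(|t|\le1).
\end{equation}

We turn to the criterion for a plateau. Fix an integer $\ell$ and a periodic
list of reference points $\zeta_\alpha$, with $n$ points per cell. Let $G_b(z)$
equal 1 for $z\le b\ell$ and 0 for $z\ge(b+1)\ell$, and be linear in between.
Define
\begin{align}
Q_b&=\sum_iG_b(z_i)-\sum_\alpha G_b(\zeta_\alpha),\\
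F_b&=\min\{1,\ 4\,{\rm dist}(Q_b,\mathbb Z)+4|Q_{b+1}-Q_b|\},
\end{align}
where $\alpha$ runs over the $nL$ points of the box. Thus $Q_b$ is the smoothed
excess of atoms to the left of $b\ell$. Its exponential $e^{2\pi iQ_b}$ is a
local version of the twist operator of Refs.~\cite{lsm,resta}. The function
$F_b$ depends only on the atoms in the block $I_b=[b\ell,(b+2)\ell]$.

Call a block {\em inner} if it is at least a given distance $D$ from the ends.
Put $\kappa=3\cdot2^{16}n_*$ and assume $\ell\ge\kappa$. For a set $S$ of inner
blocks let
\begin{equation}
W_S=\sum_{b\in S}\left(\frac{\kappa}{\ell}F_b
+\frac{2^{13}}{\ell^2}N_{I_b}\right).
\end{equation}
Lemma~\ref{local}(b) applies to $W_S$.

\begin{lemma}\label{lock}
Suppose that for all $L$, all $S$ and all $b\in S$, the ground states of
$K-W_S$ satisfy $\av{F_b}\le1/8$. Then $|N-nL|$ is bounded, uniformly in $L$,
in the ground states of $K$. If the hypothesis holds at two values
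$\mu'<\mu''$, then $\rho=n$ on $(\mu',\mu'']$.
\end{lemma}

\begin{pf}
We use a Peierls argument in imaginary time. Such arguments were applied to the
world lines of lattice models in Refs.~\cite{alssy,ffu,grover}. Let $\Psi$ be a
ground state of $K$ with energy $E$. Taking the modulus does not raise the
energy. Hence we may assume $\Psi\ge0$, and $P=e^{-\tau(K-E)}$ has a
nonnegative kernel in the $N$-atom sector. With $\tau=8\ell/\kappa$, the weight
\[
\Psi(X_0)P(X_0,X_1)\cdots P(X_M,X_{M+1})\Psi(X_{M+1})
\]
is a probability density on sequences of configurations. The law of $X_0$ is
$\Psi^2$.

Let $b_1$ and $b_2$ label the first and last inner blocks, and take
$M=b_2-b_1$. Consider the sites $(b,k)$ with $b_1\le b\le b_2$ and
$0\le k\le M$. A site is {\em bad} if one of three things happens:
\begin{equation}\label{bad}
F_b(X_k)=1\qquad\text{or}\qquad\pm4[Q_b(X_{k+1})-Q_b(X_k)]\ge1 .
\end{equation}
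The integer closest to $Q_b(X_k)$ is the same at any two good sites that are
nearest neighbors.

Fix a set of sites, and choose one of the three alternatives at each. Let $S$
be the set of its blocks in row $k$. For $0\le t\le\tau$ put
$\varphi_t=8\sum_{b\in S}Y_b$, where $Y_b=-(1-t/\tau)F_b$ or $Y_b=\pm4Q_b$
according to the choice. On the chosen event,
$\varphi_\tau(X_{k+1})-\varphi_0(X_k)\ge8|S|$. We have
$|\partial_{z_i}Y_b|\le8\ell^{-1}1_{I_b}(z_i)$, and almost every point lies in
at most two blocks. Therefore $\partial_t\varphi_t+|\nabla\varphi_t|^2\le W_S$.

Following Davies \cite{davies}, set $u_t=e^{\varphi_t}e^{-t(K-E)}u$. Then
\[
\tfrac12\partial_t\|u_t\|^2
=\av{u_t,(\partial_t\varphi_t+|\nabla\varphi_t|^2-K+E)u_t}
\le(E-E_S)\|u_t\|^2,
\]
where $E_S$ is the lowest energy of $K-W_S$. Use its ground state as a trial
state for $K$. The hypothesis and Lemma~\ref{local}(b) give
\[
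\tau(E-E_S)\le\tau\av{W_S}
\le\tau|S|\left(\frac{\kappa}{8\ell}+\frac{3\cdot2^{13}n_*}{\ell}\right)=2|S|.
\]
So $\|e^{\varphi_\tau}Pe^{-\varphi_0}\|\le e^{2|S|}$. Multiply these bounds
over the rows, apply Markov's inequality, and sum over the choices. The
probability that $m$ given sites are all bad is then at most $\beta^m$, with
$\beta=3e^{-6}$.

Suppose that no nearest-neighbor path of good sites joins $(b_1,0)$ to
$(b_2,0)$. By planar duality \cite{kesten}, a self-avoiding path of bad sites,
with diagonal steps allowed, joins the bottom row to one of the other three
sides. If it starts at $(b,0)$, it has at least $m=1+\min(b-b_1,b_2-b)$ sites.
This has total probability at most $2\sum_{m\ge1}8^{m-1}\beta^m<0.02$. Hence
$|Q_{b_2}-Q_{b_1}|<1/2$ with probability above $0.98$ in $\Psi$.

The difference between $N-nL$ and $Q_{b_2}-Q_{b_1}$ involves only atoms and
reference points within $D+3\ell$ of the ends. By Lemma~\ref{local}(b) its
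modulus is at most $C(D+\ell)$ with probability at least $1/2$. The two events
intersect and $N$ is not random, so $|N-nL|\le C(D+\ell)+1/2$. By
Eq.~(\ref{sub}), $n$ is a subgradient of $p$ at $\mu$. This implies the last
assertion.
\end{pf}

It remains to verify the hypothesis for small $\delta$. Multiplication by
$\Theta=\prod_{i<k}{\rm sgn}(z_i-z_k)$ maps the bosonic Fock space over
$L^2(\mathbb R^3)$ unitarily onto the fermionic one. Through this map we let
the fermion operators $c$ and $c^*$ act on bosonic states. For a function
$f(z)$ we write $c(f)=c(\phi f)$.

Consider a sequence of systems with $\delta\to0$, $s\to s_*>0$, and $\mu$ and
$\ell$ fixed. Suppose that, after integer translations, both ends of the box
recede to infinity. Let $\Psi$ be ground states of $K-W_S$, with arbitrary sets
$S$. Along a subsequence, $\av{c^*(f)c(g)}\to\av{g,\gamma f}$ for all
$f,g\in L^2(\mathbb R)$, where $0\le\gamma\le1$. Let $P_-$ and $P_+$ project on
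the spectrum of $h$, at depth $s_*$, below and above $\mu$.

\begin{lemma}\label{fermi}
{\rm(a)} If $\mu$ is at distance $\Delta>0$ from that spectrum, then
\begin{equation}\label{gam}
\|\gamma^{1/2}P_+\|+\|(1-\gamma)^{1/2}P_-\|\le C/(\Delta\ell),
\end{equation}
with $C$ independent of $\ell$.

{\rm(b)} If the sets $S$ are empty, then for every $\mu$ we have $\gamma=P_-$
and $\av{N_0}\to\rho^0(\mu)$.
\end{lemma}

\begin{pf}
We would like to use $c(f)\Psi$ and $c^*(f)\Psi$ as trial states. They need not
be admissible, so we dress them with a cutoff.

{\em The cutoff.} Let $f$ be smooth and supported in a compact interval
$\Sigma$. Write $\Sigma_r$ for the open $r$-neighborhood of $\Sigma$. Choose
Lipschitz functions $0\le\chi_1,\chi_2\le1$, with $\chi_r=1$ on $\Sigma_r$ and
$\chi_r=0$ outside $\Sigma_{r+1}$. Put $\Lambda=\ln(1/\delta)$,
$v(r)=\min\{1,\Lambda^{-1}\ln_+(1/r)\}$, and
\begin{equation}
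J=\Big[1-\sum_{i<k}\chi_1(z_i)\chi_1(z_k)\,v(|z_i-z_k|)
-\Lambda^{-1/2}\sum_i\chi_2(z_i)\Big]_+ .
\end{equation}
Thus $J=0$ if two atoms in $\Sigma_1$ have $|z_i-z_k|\le\delta$, or if
$N_{\Sigma_2}\ge\Lambda^{1/2}$.

Extend all quadratic forms to functions with jumps by integrating gradients
only off the planes $z_i=z_k$. Let $\mathcal D$ be the class of symmetric
functions $\Phi$ of finite energy in this sense, vanishing at the walls, with
these properties:
\begin{itemize}
\item[(i)] $\Phi=0$ when two spheres overlap and both have $z\notin\Sigma$.
\item[(ii)] Across $z_i=z_k=z$, the function $\Theta\Phi$ has no jump if
$z\in\Sigma_{1/2}$, and $\Phi$ has no jump if $z\notin\Sigma$.
\end{itemize}
The operators $c(f)$ and $c^*(f)$ preserve $\mathcal D$, since they remove or
add an atom only in $\Sigma$, where $\Theta\Phi$ has no jumps. If $\Phi$ is
admissible or in $\mathcal D$, then $J\Phi$ is both admissible and in
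$\mathcal D$, because $a<\delta$.

Equation~(\ref{pair}) also holds on $\mathcal D$. On a half line $z_i+z_k=2z$,
$z_i>z_k$, the only jumps are overall changes of sign, and these can be undone.
If $z\in\Sigma_{1/2}$, the boundary value is odd in $x_i-x_k$ by (ii).
Otherwise (i) supplies the hard core. Lemma~\ref{hardy} covers both cases.

Let $\|\Phi\|_*^2=\av{\Phi,(1+N_{\Sigma_3}+T_{\Sigma_3})\Phi}$. By
Lemma~\ref{local}, $\|\Psi\|_*$ stays bounded. From
$v+|v'|\le C/[\Lambda(r+\delta)]$ and the Schwarz inequality,
\[
|\nabla J|^2+(1-J)^2\le\frac{C}{\Lambda}\,1_{\{N_{\Sigma_2}\le\Lambda^{1/2}\}}
\sum_{i<k:\ z_i,z_k\in\Sigma_2}\frac1{(|z_i-z_k|+\delta)^2}
+\frac{CN_{\Sigma_3}}{\Lambda^{1/2}} .
\]
When Eq.~(\ref{pair}) is applied to the sum, each atom occurs at most
$\Lambda^{1/2}$ times. So, for $\Phi$ admissible or in $\mathcal D$,
\begin{equation}\label{J}
\|\Phi\nabla J\|^2+\|(1-J)\Phi\|^2\le C\Lambda^{-1/2}\|\Phi\|_*^2 .
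\end{equation}
In particular $J$ is bounded in $\|\cdot\|_*$. For two such functions the form
of $K$ obeys
\begin{equation}\label{KJ}
K(\Phi',J\Phi)-K(J\Phi',\Phi)
=\int\nabla J\cdot(\Phi\nabla\bar\Phi'-\bar\Phi'\nabla\Phi)
=O(\Lambda^{-1/4})\|\Phi'\|_*\|\Phi\|_* .
\end{equation}

{\em Commutators.} Let $A=c^*(f)$ and $A'=c^*((h-\mu)f)$, or let $A=c(f)$ and
$A'=-c((h-\mu)f)$. For $\Phi,\Phi'\in\mathcal D$,
\begin{equation}\label{KA}
K(\Phi',A\Phi)=K(A^*\Phi',\Phi)+\av{\Phi',A'\Phi}.
\end{equation}
Indeed, for $A=c^*(f)$, antisymmetry turns the left side into
$\sqrt{N+1}\,K(\Theta\Phi',\phi f\otimes\Theta\Phi)$. In the term of the added
atom we may integrate by parts, by (ii), and obtain $\av{\Phi',A'\Phi}$. The
other atoms give $K(A^*\Phi',\Phi)$. The case $A=c(f)$ is the adjoint.

The same identity holds for the form $\|\cdot\|_*^2$, with $(h-\mu)f$ replaced
by $f-f''$. Adding its two cases and using $\{c(f),c^*(f)\}=\|f\|^2$ gives
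\[
\|c(f)\Phi\|_*^2+\|c^*(f)\Phi\|_*^2\le\|f\|^2\|\Phi\|_*^2+C_f\|\Phi\|^2 .
\]
So $A$ is also bounded in $\|\cdot\|_*$ on $\mathcal D$.

Next, $O_b=[F_b,c(f)]=[F_b,c(1_{I_b}f)]$ is an odd operator localized in $I_b$,
of norm at most $2\|1_{I_b}f\|$. For distinct $b,b'$ of equal parity, $O_b$
anticommutes with $O_{b'}^*$. A sum $O$ over blocks of one parity therefore has
$\|O\|^2\le\|\{O,O^*\}\|\le8\|f\|^2$. The one-body part of $W_S$ is a potential
of size $O(\ell^{-2})$. Hence
\begin{equation}\label{WA}
\|[W_S,A]\|\le\epsilon\|f\|,
\end{equation}
with $\epsilon=C/\ell$ independent of $f$, and $\epsilon=0$ if $S$ is empty.

{\em The variational inequality.} Put $B=JAJ$ and $\tilde K=K-W_S-E_S$. Both
$B\Psi$ and $B^*B\Psi$ are admissible. Hence $\tilde K(B\Psi,B\Psi)\ge0$ and
$\tilde K(B^*B\Psi,\Psi)=0$. In the difference, move the three factors of $B$
across with Eqs.~(\ref{KJ})--(\ref{WA}), noting that $J$ commutes with $W_S$.
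The extensive energy cancels. Removing the remaining factors $J$ by
Eq.~(\ref{J}), we find
\[
0\le{\rm Re}\av{A\Psi,A'\Psi}+\epsilon\|f\|\,\|A\Psi\|+o(1).
\]
In the limit this reads
\begin{align*}
{\rm Re}\av{(h-\mu)f,\gamma f}&\le\epsilon\|f\|\,\|\gamma^{1/2}f\|,\\
{\rm Re}\av{(\mu-h)f,(1-\gamma)f}&\le\epsilon\|f\|\,\|(1-\gamma)^{1/2}f\|.
\end{align*}
Both inequalities extend by density to the domain of $h$. Take
$f_t=e^{-t(h-\mu)}P_+g$ and $y(t)=\|\gamma^{1/2}f_t\|$. The first inequality
gives $(y^2)'\ge-2\epsilon\|f_t\|y$. Since $f_t\to0$, it follows that
$y(0)\le\epsilon\int_0^\infty\|f_t\|dt\le\epsilon\|g\|/\Delta$ in case (a), and
that $y(0)=0$ in case (b). The second inequality is treated in the same way
with $e^{t(h-\mu)}P_-g$. This proves the claims about $\gamma$.

{\em High modes.} Let $I$ be a compact interval of length at least one. Take
$\Sigma=I$ and $\Psi'=J\Psi$, so that $\|\Psi'-\Psi\|\to0$. Let $e_k$ be the
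eigenfunctions of $-\partial_z^2+h_\perp$ on $\mathbb R^2\times I$ with Neumann
ends, and $\lambda_k$ their eigenvalues. Since $\Theta\Psi'$ has no jumps in
$I$,
\begin{equation}\label{tight}
\sum_k\lambda_k\|c(e_k)\Psi'\|^2=\av{\Psi',T_I\Psi'}\le C|I|+o(1).
\end{equation}
The modes below any fixed energy are eventually finitely many fixed cosines
multiplied by $\phi$. Taking $I$ to be cell 0 in case (b), we get
$\av{\Psi',N_0\Psi'}\to{\rm Tr}(1_IP_-1_I)=\rho^0(\mu)$. By
Lemma~\ref{local}(a), the sectors with $N_0\ge2C_m/m$ contribute at most $C/m$
to $\av{N_0}$. Since $m$ is arbitrary, the same limit holds for $\Psi$.
\end{pf}

\begin{lemma}\label{twist}
In the same setting let $\varepsilon_n^-<\mu<\varepsilon_n^+$. Take as
reference points the centers $\zeta_\alpha=\av{w_\alpha,zw_\alpha}$ of the
Wannier functions of the first $n$ bands at depth $s_*$. If the translated
block is $I_b=[-\ell,\ell]$, then $\limsup\av{F_b}\le C\ell^{-1/12}$, with $C$
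independent of $\ell$.
\end{lemma}

\begin{pf}
We omit terms that vanish along the sequence, and use $\Psi'$ for $I=I_b$.
Restrict $\alpha$ to $|\zeta_\alpha|\le2\ell$. Let $\Pi$ project on the span of
these $w_\alpha$, and put $\mathcal C=\prod_\alpha c(w_\alpha)$ and
$\Phi=\mathcal C\Psi'$. The operator $\mathcal C^*\mathcal C$ projects on the
states in which all these orbitals are filled. By Eq.~(\ref{gam}),
\begin{equation}\label{filled}
\|\Psi'-\mathcal C^*\Phi\|^2\le\sum_\alpha\|c^*(w_\alpha)\Psi'\|^2\le C/\ell .
\end{equation}

The state $\Phi$ has few atoms in $I$. By Eq.~(\ref{tight}), the modes with
$\lambda_k>\ell^{4/3}$ contribute at most $C\ell^{-1/3}$ to their number. There
are $O(\ell^{5/3})$ other modes. Since $c(\Pi e_k)\mathcal C=0$, each of them
obeys
\[
\|c(e_k)\Phi\|\le\|c(P_+e_k)\Psi'\|+\|(P_--\Pi)e_k\|\le C/\ell,
\]
by Eq.~(\ref{gam}) and the decay of the Wannier functions. Hence
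$\av{\Phi,N_I\Phi}\le C\ell^{-1/3}$.

Let $g=2\pi G_b$, or $g=t(G_{b+1}-G_b)$ with $|t|\le1$, and put
$\Gamma=\prod_ie^{ig(z_i)}$. Since $e^{ig}=1$ outside $I$, we have
$\|(\Gamma-1)\Phi\|\le C\ell^{-1/6}$. Also
$\Gamma\mathcal C^*=\mathcal C_g^*\Gamma$, where $\mathcal C_g^*$ creates the
orbitals $e^{ig}w_\alpha$. With Eq.~(\ref{filled}) this gives
\[
\av\Gamma=\av{\mathcal C^*\Phi,\mathcal C_g^*\Phi}+O(\ell^{-1/6})
=\det\av{w_\alpha,e^{ig}w_{\alpha'}}+O(\ell^{-1/6}).
\]
The last step uses that $\Phi$ has no atom in the range of $\Pi$.

The determinant equals $e^{i\sum g(\zeta_\alpha)}\det(1+\mathcal M)$, where
$\mathcal M_{\alpha\alpha'}=\av{w_\alpha,(e^{i[g-g(\zeta_{\alpha'})]}-1)w_{\alpha'}}$.
Because $|g'|\le C/\ell$, we have ${\rm Tr}\,\mathcal M^*\mathcal M\le C/\ell$
and
\[
{\rm Tr}\,\mathcal M=i\sum_\alpha\av{w_\alpha,[g-g(\zeta_\alpha)]w_\alpha}+O(1/\ell).
\]
Each term of the sum would vanish if $g$ were linear. It is therefore at most
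$C/\ell$ times a factor exponentially small in the distance from $\zeta_\alpha$
to the nearest kink of $g$. Thus ${\rm Tr}\,\mathcal M=O(1/\ell)$ and
$\det(1+\mathcal M)=1+O(1/\ell)$.

We have shown that $\av{e^{2\pi iQ_b}}$ and $\av{e^{it(Q_{b+1}-Q_b)}}$ are
$1+O(\ell^{-1/6})$. Now ${\rm dist}(y,\mathbb Z)^2\le1-\cos2\pi y$ and
$\min(1,y^2)\le C\int_0^1(1-\cos ty)\,dt$. It follows that
$\av{F_b^2}\le C\ell^{-1/6}$.
\end{pf}

\section{Results}

We begin with the form of the diagram, which holds for all parameters. Define
\begin{equation}\label{V}
\mathcal V(\mu)=\frac2{\pi^2}\int_{\mathbb R}\rho(\mu-\xi^2)\,d\xi
=\frac4{\pi^2}\int\sqrt{(\mu-\mu')_+}\,d\rho(\mu'),\qquad
\nu_n^\pm=\mathcal V(\mu_n^\pm).
\end{equation}
The function $\mathcal V$ is continuous, unbounded, and strictly increasing
where it is positive. So each $\nu>0$ determines a unique $\mu_0$ with
$\mathcal V(\mu_0)=\nu$.

\begin{theorem}\label{lda}
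Fix $a,\sigma,s$ and $\nu$, and let $N\to\infty$. For every continuous function
$f$ of compact support, the ground states of Eq.~(\ref{H}) satisfy
\begin{equation}
\Omega\Big\langle\sum_if(\Omega z_i)\Big\rangle\to
\int f(\xi)\,\rho(\mu_0-\xi^2)\,d\xi .
\end{equation}
If $\mu_n^-=\mu_n^+$, no $\nu$ gives a domain of filling $n$. If
$\mu_n^-<\mu_n^+$, there are three cases:
\begin{itemize}
\item[{\rm I.}] For $\nu\le\nu_n^-$ there is no such domain.
\item[{\rm II.}] For $\nu_n^-<\nu\le\nu_n^+$ there is one, given by
$\xi^2<\mu_0-\mu_n^-$.
\item[{\rm III.}] For $\nu>\nu_n^+$ there are two, given by
$\mu_0-\mu_n^+\le\xi^2<\mu_0-\mu_n^-$.
\end{itemize}
\end{theorem}

\begin{pf}
We follow the usual route to an LDA, as in Ref.~\cite{lsy}. Let $E_N(t)$ be the
lowest energy with the potential $tf(\Omega z)$ added. Cut the axis into boxes
of $L=\lfloor\Omega^{-1/2}\rfloor$ cells. For the lower bound, subtract
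$\mu_0N$, impose Neumann conditions, and drop the hard cores between boxes.
Only $O(1/\Omega L)$ boxes have a positive local chemical potential, and it
varies by $o(1)$ across each of them. By Eq.~(\ref{tl}),
\[
\liminf\Omega E_N(t)\ge\frac{\pi^2}2\mu_0\nu-\int p(\mu_0-\xi^2-tf)\,d\xi .
\]

For the upper bound take $\mu>\mu_0$. In the box centered at $\xi$ place a
Dirichlet ground state at chemical potential $\mu-\xi^2$. By Eq.~(\ref{sub})
with increments $\pm L^{-1/2}$, the total atom number $N'$ satisfies
$\Omega N'\to\pi^2\mathcal V(\mu)/2$. So eventually $N'>N$. Removing atoms
cannot raise the energy, because the one-body operator is nonnegative. Letting
$\mu\downarrow\mu_0$, we obtain
\[
\limsup\Omega E_N(0)\le\frac{\pi^2}2\mu_0\nu-\int p(\mu_0-\xi^2)\,d\xi .
\]

Now use $t\av{\sum_if(\Omega z_i)}\ge E_N(t)-E_N(0)$, divide by $t$, and let
$t\to0$ from both sides. Since $p$ is convex and differentiable outside a
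countable set, this gives the profile. The classification follows from
Eq.~(\ref{defs}) and the monotonicity of $\rho$ and $\mathcal V$.
\end{pf}

For $n=1$ the three cases are the states of Ref.~\cite{source}. Our main result
shows that they all occur, however shallow the lattice, in a sufficiently
repulsive tube.

\begin{theorem}\label{main}
Fix an integer $n\ge1$ and depths $0<s_1<s_2<\infty$. There is $\delta_0>0$
such that
\[
\mu_n^-<\mu_n^+\quad\text{and}\quad0<\nu_n^-<\nu_n^+
\qquad\text{whenever }\ \delta<\delta_0,\ \ s_1\le s\le s_2 .
\]
As $\delta\to0$, uniformly for these depths, $\mu_n^\pm\to\varepsilon_n^\pm$
and
\begin{equation}\label{curves}
\nu_n^\pm\to\bar\nu_n^\pm(s)
=\frac4{\pi^2}\int_0^n\sqrt{\varepsilon_n^\pm-\varepsilon(q)}\,dq .
\end{equation}
\end{theorem}

\begin{pf}
The limits are continuous in $s$, and $0<\bar\nu_n^-<\bar\nu_n^+$. By
compactness it is enough to prove convergence along any sequence with
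$\delta\to0$ and $s\to s_*\in[s_1,s_2]$. Take $D=1/\delta$.

Fix $\mu$. By Lemma~\ref{fermi}(b), $\av{N_j}\to\rho^0(\mu)$ in the ground
states of $K$. The convergence is uniform in $L$ and in the cells at distance
at least $D$ from the ends, since a sequence of exceptions would contradict the
lemma. By Lemma~\ref{local}(b) and Eq.~(\ref{sub}), $p$ has a subgradient at
$\mu$ that tends to $\rho^0(\mu)$. As $\rho$ is monotone and $\rho^0$ is
continuous, $\rho\to\rho^0$ locally uniformly. Consequently
$\liminf\mu_n^-\ge\varepsilon_n^-$ and $\limsup\mu_n^+\le\varepsilon_n^+$.

Now fix $\mu$ inside the $n$th gap at depth $s_*$. Choose $\ell\ge\kappa$ so
large that the bound of Lemma~\ref{twist} is below $1/8$. The hypothesis of
Lemma~\ref{lock} then holds for all sufficiently late members of the sequence.
Otherwise we could select violating $L$, $S$, $b$ and $\Psi$, center the block
at the origin, and contradict Lemma~\ref{twist}. Applying this to any two
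points $\mu'<\mu''$ of the gap shows that eventually $\rho=n$ exactly on
$(\mu',\mu'']$. Thus $\mu_n^\pm\to\varepsilon_n^\pm$. Equation~(\ref{curves})
follows from Eq.~(\ref{V}) and the convergence of $\rho$.
\end{pf}

The limiting curves for $n=1$ have the shape suggested by the simulations.

\begin{theorem}\label{shape}
As $s$ grows from $0$ to $\infty$, $\bar\nu_1^-$ decreases strictly from $1$ to
$0$, and $\bar\nu_1^+$ increases strictly from $1$ to $\infty$.
\end{theorem}

\begin{pf}
At $s=0$, $\varepsilon(q)=\pi^2q^2$ and both integrals equal 1. As
$s\to\infty$, the width of the first band tends to zero and the first gap
diverges. This gives the other two limits.

For $0<q<1$ write the Bloch wave as $re^{i\theta}$. Its current
$\jmath=r^2\theta'$ is a nonzero constant, $r$ is positive, and
$r'(0)=r'(1/2)=0$. The edges of the first gap belong to two eigenfunctions
$\psi_\pm$ that are positive on $(0,1/2)$, with
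\[
\psi_-'(0)=\psi_-(1/2)=0,\qquad\psi_+(0)=\psi_+'(1/2)=0 .
\]
Their eigenvalues $e_\pm$ exceed $\varepsilon(q)$. The Schr\"odinger equation
gives
\[
\big[r^2(\psi_\pm/r)'\big]'
=-\big[e_\pm-\varepsilon(q)+\jmath^2/r^4\big]\,r\psi_\pm<0 .
\]
With the boundary conditions, this shows that $\psi_-/r$ decreases strictly on
$(0,1/2)$ and that $\psi_+/r$ increases strictly. Since $\sin^2\pi z$ increases
there, its averages in the three states are ordered as
\[
\av{\sin^2\pi z}_-<\av{\sin^2\pi z}_q<\av{\sin^2\pi z}_+ .
\]
By the Hellmann-Feynman theorem, $e_--\varepsilon(q)$ decreases strictly with
$s$ and $e_+-\varepsilon(q)$ increases strictly. As $e_-=e_+$ at $s=0$, we have
$e_\pm=\varepsilon_1^\pm$. The claim follows from Eq.~(\ref{curves}).
\end{pf}

In the limiting diagram, State II is therefore the region above a single curve
$s_c(\nu)$. It decreases strictly for $\nu<1$, vanishes at $\nu=1$, and
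increases strictly for $\nu>1$. Below it lie State I for $\nu<1$ and State III
for $\nu>1$. Without a lattice the limiting central filling is $\sqrt\nu$, so
the minimum is exactly at one atom per well.

Finally we keep the tube fixed and let the lattice become deep. Let $U_k$ be
the lowest energy of $k$ hard discs of diameter $a$ with Hamiltonian
$\sum_ih_{\perp,i}$, and put
\begin{equation}
U=\inf_{k\ge2}\frac{U_k}{k-1}.
\end{equation}
Summing over pairs gives $U_k\ge kU_2/2$, so $0<U_2/2\le U\le U_2$. Let
$\eta(s)$ be the lowest Dirichlet eigenvalue of $h$ on $|z|<(1-a)/2$.

\begin{theorem}\label{deep}
Fix any $0<a<1$ and $\sigma>0$. At every depth,
\begin{equation}\label{max}
\nu_1^+\le\frac4{\pi^2}\sqrt{U+2\eta(s)},
\end{equation}
and the right side is bounded in $s$. As $s\to\infty$, $\nu_1^-\to0$ and
$\nu_1^+\to4\sqrt U/\pi^2$.
\end{theorem}

\begin{pf}
Fill each cell with $k$ atoms, using the disc ground state times the Dirichlet
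state along $z$. This gives $p(\mu)\ge k\mu-U_k-k\eta$. On the other hand
$p(\mu_1^+)\le\mu_1^+$, because $\rho\le1$ up to that point. Hence
$\mu_1^+\le U+2\eta$, and Eq.~(\ref{max}) follows from Eq.~(\ref{V}).

Since $\varepsilon_0=O(\sqrt s)$, a cell with bounded $\av{H_j}$ and $\av{N_j}$
has $\av{\sum_i\sin^2\pi z_i}=O(s^{-1/2})$, the sum running over its atoms. The
atoms thus concentrate at the center of the cell as $s\to\infty$. Multiplying
the one-atom Neumann ground state by a fixed cutoff shows that $\eta\to0$.
Being continuous, $\eta$ is bounded.

Let $u_k(s)$ be the lowest energy of $k$ spheres in a Neumann cell. The square
root of the transverse marginal of its ground state has transverse energy at
most $u_k\le U_k+k\eta$. Along subsequences it therefore converges in $L^2$. By
the concentration along $z$, the limit vanishes wherever two discs overlap.
Hence $\liminf u_k\ge U_k$. Fix $0<\mu<U$, and use Lemma~\ref{local}(a) for
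large $k$. We find $g_0>0$ such that, for all large $s$,
\begin{equation}\label{cell}
H_j-\mu(N_j-1)\ge g_0\,1_{\{N_j\ne1\}} .
\end{equation}

Take the integers as reference points and $D=2$. In a ground state of $K-W_S$,
empty the set $R$ of the $2\ell+1$ cells that meet $I_b$, as in
Eq.~(\ref{thin}). Then put one atom in the Dirichlet state of each. The new
state is admissible, and $\av{W_S}$ has dropped by at most $C/\ell$. At fixed
$\ell$, both $\av{N_\partial}$ and $\ell\eta$ tend to zero as $s\to\infty$. The
variational principle gives
\[
\sum_{j\in R}\av{H_j-\mu(N_j-1)}\le C/\ell+o(1),
\]
uniformly in $L$, $S$ and $b$. By Eq.~(\ref{cell}) and concentration,
$\av{F_b}\le C/(g_0\ell)+o(1)$. So Lemma~\ref{lock} applies if we take first
$\ell$ and then $s$ large. Since $\mu\in(0,U)$ was arbitrary, $\mu_1^-\to0$ and
$\mu_1^+\to U$. The limits follow from Eq.~(\ref{max}) and the bounds
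$\nu_1^-\le4\sqrt{\mu_1^-}/\pi^2$ and
$\nu_1^+\ge4\sqrt{\mu_1^+-\mu_1^-}/\pi^2$.
\end{pf}

\section{Discussion}

Theorems~\ref{main} and \ref{shape} derive the central observation of
Ref.~\cite{source} from the same Hamiltonian, for strong repulsion and large
$N$. They replace a finite set of critical depths by the curves of
Eq.~(\ref{curves}), and they extend the diagram to every integer filling. That
band gaps produce plateaus for impenetrable point bosons was known
\cite{buchler,lazarides}. The new step is that the plateaus remain exactly flat
for three-dimensional spheres of nonzero size in a tube of nonzero width, where
the atoms can pass one another and the Bose-Fermi mapping is not exact.

Two other findings of Ref.~\cite{source} do not persist at large $N$, for any
tube. First, by Theorem~\ref{lda} all traps share one diagram in the plane
$(\nu,s)$. At fixed depth, $\nu$ is proportional to the characteristic density
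of the BH model \cite{rigol}, so that scaling does not rely on a single band.
Second, a domain exists for some $\nu$ exactly at those depths where the
untrapped tube has a Mott phase. The smallest critical depth in the trap thus
equals the homogeneous one. By Theorem~\ref{main} it tends to zero with
$\delta$.

A difference from the BH description does survive in very deep lattices. The
pseudopotential on-site energy used there grows as $s^{1/4}$, so a single
domain would eventually form at any $\nu$. For hard spheres each well becomes a
two-dimensional system, a crossover familiar from tight planar traps
\cite{petrov}. The on-site energy saturates, and Eq.~(\ref{max}) excludes State
II above a finite $\nu$ at all depths.

The results have the following limits. The constant $\delta_0$ comes from a
compactness argument, and we do not claim that it covers the tube of
Ref.~\cite{source}, for which $\delta\approx0.44$. Theorems~\ref{lda} and
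\ref{deep} do cover that tube. Since $\delta_0$ depends on $s_1$, we have not
proved pinning by an infinitesimal lattice at fixed $\delta$. Strict
monotonicity is proved for the limiting curves, which the true boundaries
approach uniformly on compact ranges of positive depth. Lastly, our domains are
plateaus of the limiting profile. We do not require the vanishing on-site
variance used as a numerical criterion in Ref.~\cite{source}, and we do not
estimate the corrections at $N\le49$.

\end{document}
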